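# On Self-Similarity and Rigidity for Standard Circle Maps

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Bimodal maps, kneading data, and top maps
3. Parabolic arcs
4. From kneading data to multipliers
5. The top vertex of a tongue
6. From equal multipliers to equal rotation numbers

Appendix. Two top vertices compared

References

## §1. Introduction

Take a family of maps of an interval, depending continuously on some parameters. The itineraries of the critical points divide the parameter space into classes, and this decomposition is the *bifurcation diagram* of the family. One would like to know when two families have the same diagram, up to a homeomorphism of parameter spaces.

With one critical point there is a great deal of universality. For example, the lamination of Avila, Lyubich and de Melo [ALM] provides local homeomorphisms between transverse analytic families and the quadratic family.

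With two critical points, a method of comparison was developed by Milnor and Tresser [MT]. Kneading data send each bimodal family into one fixed model, the triangle of stunted sawtooth maps. One then follows curves along which the first kneading sequence is frozen, and records how the second one changes. In this way they matched any finite collection of "bones" of the cubic family with those of the model, and concluded that the level sets of entropy are connected. Bruin and van Strien [BvS] have extended that conclusion to all degrees.

We will consider a comparison question about the *standard family* of circle maps, with lifts
$$F_{a,b}(x)=x+a+b\sin x,\qquad a\in\mathbb R,\quad b\ge 0 .$$
For a fraction $p/q$ in lowest terms, let $\mathcal R_{p/q}$ be the set of parameters for which every orbit has rotation number $p/q$. We call it a *tongue*. A periodic orbit of such a map cuts the circle into $q$ cyclically permuted intervals, and the $q$-th iterate on one of them is a *return map*. It is bimodal when $b>1$. (Precise definitions are in §5.)

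Epstein, Keen and Tresser proved that the tongues are contractible, and closed their paper [EKT] with two conjectures. The first asserts that all tongues are alike.

> **Conjecture** [EKT]. *Any two tongues are related by a homeomorphism under which corresponding maps have topologically conjugate return maps.*

They point out that this holds in certain piecewise affine families. Much has since been learned about the standard family, including rigidity and density of hyperbolicity [RvS] and transversality of critical relations [LSvS]. These results do not compare one tongue with another, and we know of no earlier answer to the conjecture. We will show that it fails for every pair of tongues not related by an obvious symmetry.

> **Main Theorem.** *Such a homeomorphism from $\mathcal R_{p/q}$ to $\mathcal R_{p'/q'}$ exists if and only if $p'/q'\equiv\pm p/q \pmod 1$. In all other cases there is not even a continuous map from the first tongue to the second which preserves the kneading data of the bimodal return maps, up to reflection.*

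The proof takes place near the *top vertex* of a tongue, where the return map has three full laps. It consists of two implications:

$$\text{same bifurcation diagram}\ \Longrightarrow\ \text{same multipliers at the top vertex}\ \Longrightarrow\ \text{affine conjugacy}.$$

The first holds for smooth bimodal families in general, and its proof is entirely real. Thus a two-parameter bifurcation diagram, although defined in combinatorial terms, determines infinitely many real numbers.

Several of the ingredients have a history. Ratios of logarithms of multipliers were introduced as moduli by Palis [P], and the rigidity caused by a saddle-node was studied by Newhouse, Palis and Takens [NPT]. The closest precedent is in complex dynamics. Douady and Hubbard [DH] used parabolic perturbation to show that straightening can be discontinuous in degree three. Inou [I1], [I2] showed that continuous straightening forces equal multipliers, then an analytic conjugacy, and finally a global relation between polynomials. (See also [IM].) Our argument follows that outline. However, we have only real parameters to work with, and our maps are transcendental, so the first and last steps need different proofs. The passage from multipliers to a smooth conjugacy is the argument of Shub and Sullivan [SS]; compare also [MM].

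In §2 we collect the facts about bimodal maps that will be needed. In §3 we construct arcs of parabolic maps near a top vertex, and follow the two critical orbits as the parabolic orbit disappears. This yields the first implication in §4. Maps with plateaus are used in §5 to locate a top vertex in each tongue, and §6 contains the second implication.

## §2. Bimodal Maps, Kneading Data, and Top Maps

By a *bimodal map* we mean a $C^2$ map $f$ of a compact interval into itself which fixes both endpoints and has exactly two critical points $c_1<c_2$, both interior and non-degenerate. We usually rescale the interval to $[0,1]$. The critical values are $v_i=f(c_i)$, and $f^n$ is the $n$-th iterate.

The *itinerary* $\mathcal I(x)$ records which of the sets
$$L=[0,c_1),\quad \{c_1\},\quad M=(c_1,c_2),\quad \{c_2\},\quad R=(c_2,1]$$
contains each of $x,f(x),f^2(x),\dots$. The points sharing a given initial segment of an itinerary form an interval. The *kneading data* consist of the two sequences $K_i=\mathcal I(v_i)$. The *reflection* of $f$ is the map $x\mapsto 1-f(1-x)$.

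**Definition.** Two bimodal maps *match* if the first has the same kneading data as the second, or as its reflection. Equivalently, they determine the same stunted sawtooth map in the sense of [MT, §5], up to reflection.

We use the following standard properties of $C^3$ maps with negative Schwarzian derivative, a class closed under composition. (See [MvS, Chapters II and IV].)

- *Minimum principle.* On an interval without critical points, the value of $|f'|$ at an interior point exceeds the smaller of its values at the ends.
- *Expansion.* A diffeomorphism between open intervals does not decrease their hyperbolic metrics. The metric of $(\alpha,\beta)$ is $(\beta-\alpha)\,dx/((x-\alpha)(\beta-x))$.
- *Koebe principle.* For a diffeomorphism onto $(0,1)$, the distortion on the preimage of a compact interval $T\subset(0,1)$ is bounded in terms of $T$ alone.
- *Singer's theorem.* Every non-repelling cycle attracts a critical point or an endpoint.
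- If the critical points are non-degenerate, there are no wandering intervals.

**Definition.** A *top map* is a $C^3$ bimodal map with negative Schwarzian derivative, such that $v_1=1$, $v_2=0$, and $f'>1$ at both endpoints.

All cycles of a top map are repelling, by Singer's theorem. Each word $w$ of length $n$ in the letters $L,M,R$ labels a closed lap $I_w$ of $f^n$, which maps homeomorphically onto $[0,1]$. These laps shrink uniformly as $n\to\infty$. Each contains just one fixed point $x_w$ of $f^n$, with *multiplier* $\lambda_w=(f^n)'(x_w)$. Any two top maps are conjugate by a unique increasing homeomorphism, which respects these labels.

Let $\omega$ be a periodic point of a top map $f_0$, of period $\nu$, other than $0$ or $1$. It persists for every nearby bimodal map $u$, with *exponent*
$$\chi_\omega(u)=\tfrac1\nu\log|(u^\nu)'(\omega)|>0 .$$
We write $A\asymp B$ when the ratio $A/B$ lies between two positive constants.

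> **Lemma 2.1.** *For all bimodal maps $u$ in some $C^2$-neighborhood of $f_0$, and all large $N$, the points whose itinerary agrees with that of $\omega$ in the first $N$ places form an interval $Z_N$, with both ends at distance $\asymp e^{-N\chi_\omega(u)}$ from $\omega$. The constants are independent of $u$ and $N$.*

**Proof.** Write $\omega=x_w$ with $w$ of length $\nu$. Choose a closed interval $V$ centered at $\omega$, interior to $I_w$, on which $|(f_0^\nu)'|>1$. For $u$ near $f_0$, the itinerary of each point of $V$ begins with $w$, and a branch of $u^{-\nu}$ contracts $V$ uniformly into itself.

Choose $j$ so that $I_{w^j}$ is interior to $V$. A finite itinerary without critical symbols is stable under perturbation. Apply this to points near $\omega$, and to one non-precritical point of $V\smallsetminus I_{w^j}$ on each side. It follows that, for $u$ near $f_0$, the interval $Z_{j\nu}$ lies in $V$ and contains a fixed neighborhood of $\omega$.

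Now $Z_{(j+i)\nu}$ is the image of $Z_{j\nu}$ under the $i$-th iterate of the contraction, and these iterates have bounded distortion. This gives the estimate for multiples of $\nu$. It follows for all $N$, since the $Z_N$ are nested. ∎

## §3. Parabolic Arcs

**Definition.** An *unfolding* of a top map $f_0$ is a family $f_s:[0,1]\to\mathbb R$, defined for $s=(a,b)$ near the origin and $C^3$ in $(s,x)$, with $f_s(0)=0$ and $f_s(1)=1$, such that:

(U1) $\partial v_1/\partial a>0$ and $\partial v_2/\partial a>0$ at the origin;

(U2) parameters with $v_1=1$ and $v_2>0$ accumulate at the origin.

Let $\Pi$ be the set where $v_1\le1$ and $v_2\ge0$, so that $f_s$ is bimodal for $s\in\Pi$. Any family in which $v_1,v_2$ are local coordinates becomes an unfolding after a change of parameters. However, we do not require such transversality.

Here is some notation for a map $u$ whose sequence $K_1$ begins with $R^n$. The points with itinerary beginning $LR^n$ form an interval $(e,c_1)$, where $u^n(e)=c_2$. The iterate
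$$\Gamma=u^{n+1}:[e,c_1]\to\mathbb R$$
is increasing, has no critical point inside this interval, and satisfies $\Gamma(e)=v_2$. Suppose further that $K_1$ begins with $(R^nL)^3$. Given an integer $m$, we mark one point on each critical orbit, and record their difference:
$$y_1=\Gamma^2(c_1),\qquad y_2=u^m(v_2),\qquad \delta(u)=y_2-y_1 .$$

> **Lemma 3.1.** *For any unfolding there are parameters $s^*$ interior to $\Pi$ and arbitrarily close to the origin, with arbitrarily large integers $m\ge n$ and a half-open arc $\gamma$ converging to $s^*$, having the following properties.*
>
> (i) *At $s^*$ and along $\gamma$ we have $K_1=(R^nL)^\infty$, while $K_2$ begins with $L^{m+1}$.*
>
> (ii) *The number $\delta$ vanishes at $s^*$, but nowhere on $\gamma$.*
>
> (iii) *Let $z$ be a continuous function of the parameter with $v_2<z<e$. Then each point of $\gamma$ is a limit of parameters for which, for some $k\ge2$, the itinerary of $y_1$ begins with $(LR^n)^k$ and $\Gamma^k(y_1)=z$.*

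**Proof.** By (U1), the locus $v_1=1$ is a graph $a=\alpha(b)$. By (U2), there is an arbitrarily small $\beta\ne0$ with $v_2>0$ at $(\alpha(\beta),\beta)$. We work in a small rectangle containing the part of this graph between $b=0$ and $b=\beta$. Fix a small closed interval $W$ about the first critical point, on which $f''<0$ and $\partial f/\partial a>0$.

Let $\ell$ and $r$ be the inverses of the left and right laps. The iterates $\ell^m$ tend uniformly to $0$ on $W$. The map $r$ has an attracting fixed point at $1$ for every parameter. Hence $r^n\to1$ geometrically on $W$, and by the chain rule $\partial_x r^n$, $\partial_x^2r^n$ and $\partial_a r^n$ tend uniformly to zero. For large $n$, then, $f-r^n$ is strictly concave on $W$ and strictly increasing in $a$. Set
$$\Delta_n=\max_{x\in W}\big(f(x)-r^n(x)\big).$$
Then $\Delta_n>v_1-1$, and $\Delta_n\to v_1-1$ uniformly. Thus $\Delta_n=0$ defines a continuous graph $a=\alpha_n(b)<\alpha(b)$, with $\alpha_n\to\alpha$. On this graph $v_1<1$. Moreover $v_2<0$ at $b=0$ by (U1), while $v_2>0$ at $b=\beta$.

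Consider a point of this graph. The maximum is attained at a single point $\xi<c_1$, interior to $W$. Since $f(\xi)=r^n(\xi)>r^{n-1}(c_2)$, the point $e$ is defined, and for large $n$ we have $e\in W$ and $e<\xi$. (The notation $e,\Gamma,y_1$ still makes sense when $v_2<0$.) The inequality $f\le r^n$ says that $\Gamma(x)\le x$ on $[e,c_1]$, with equality only at $\xi$. Hence $\Gamma^k(c_1)$ decreases to the parabolic point $\xi$, and $K_1=(R^nL)^\infty$.

For large $m$, the function $v_2-\ell^m(y_1)$ on the graph is negative at $b=0$ and positive at $b=\beta$. Let $s^*$ be its zero closest to $b=\beta$, and let $\gamma$ be a short adjacent piece of the graph on the side of $\beta$. This proves (i) and (ii).

For (iii), start at a point of $\gamma$ and decrease $a$ by a small amount $t$. For $t>0$ we have $\Gamma(x)<x$ throughout $[e,c_1]$. Extend $\Gamma$ to the left of $e$ by the formula $x-e+v_2$. Then $\Gamma^k(y_1)$ is continuous in $t$. It exceeds $z$ when $t=0$, and tends to $-\infty$ with $k$ for any fixed small $t_0>0$. So for large $k$ it equals $z$ at some $t\in(0,t_0)$. Since $z>v_2$, the preceding iterates all lie in $(e,c_1)$, where $\Gamma$ has not been modified. ∎

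**Caution.** The kneading data at a point of $\gamma$ near $s^*$ do not reveal the size of $\delta$, since both critical orbits converge to the parabolic cycle. We will recover it from the nearby maps of (iii).

> **Lemma 3.2.** *Let $u^*$ belong to the neighborhood of 2.1, with $K_1=(R^nL)^\infty$. Suppose that the preimage $z$ of $\omega$ in the left lap satisfies $v_2<z<e$. Consider any bimodal map $u$, sufficiently $C^2$-close to $u^*$, for which*
> $$\mathcal I(y_1)=(LR^n)^k\,L\;\mathcal I(\omega),\qquad k\ge2, \tag{1}$$
> *and put $\tau=k(n+1)+1$. For all large $N$, the points whose itinerary agrees with (1) in the first $\tau+N$ places form an interval, with both ends at distance $\asymp e^{-N\chi_\omega(u)}$ from $y_1$. The constants, and the lower bound on $N$, do not depend on $u$ or $k$.*

**Proof.** By 2.1 we have $u^\tau(y_1)=\omega$, hence $\Gamma^k(y_1)=z$. Put $z'=\Gamma^{-1}(z)$. The interval $[z',\Gamma(c_1)]$ stays a definite distance from the ends of $[e,c_1]$. So $\log\Gamma'$ is uniformly bounded and uniformly Lipschitz on a fixed neighborhood of it.

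The interval $V=[\Gamma^3(c_1),\Gamma(c_1)]$ consists of two fundamental domains of $\Gamma$ meeting at $y_1$, with lengths bounded below. Its images $\Gamma^i(V)$ for $0\le i\le k-2$ lie in $[z',\Gamma(c_1)]$, and their lengths add up to at most $2$. Therefore $\Gamma^{k-2}$ has bounded distortion on $V$.

The two halves of $\Gamma^{k-2}(V)$ also have lengths bounded below. Indeed $\Gamma$ maps the right half onto the left half, and the left half onto $[z,z']\supset[z,e]$. Hence $(\Gamma^{k-2})'\asymp1$ on $V$.

The remaining map $u\circ\Gamma^2$ has derivative $\asymp1$ on a neighborhood of $\Gamma^{k-2}(y_1)$ of definite size. Thus $u^\tau$ carries a neighborhood of $y_1$, on which the first $\tau$ symbols are constant, onto a definite neighborhood of $\omega$, with derivative $\asymp1$. Now apply 2.1. ∎

## §4. From Kneading Data to Multipliers

> **Theorem 4.1.** *Let $f_s$ be an unfolding. Let $g_s$, for $s\in\Pi$ near the origin, be a $C^2$-continuous family of bimodal maps such that $g_0$ is a top map and each $g_s$ matches $f_s$. Then, after replacing $g_0$ by its reflection if necessary,*
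> $$\lambda_w(g_0)=\lambda_w(f_0)\qquad\text{for every word } w .$$

We will first find that the exponents are proportional. The following lemma then identifies the constant.

> **Lemma 4.2.** *Let $f$ and $g$ be top maps. Suppose that $\chi_\omega(g)=\kappa\,\chi_\omega(f)$ for all pairs of corresponding interior periodic points. Then $\kappa=1$, and all corresponding multipliers are equal.*

**Proof of 4.2.** Let $T$ be the closure of $[0,1]\smallsetminus(I_{LL}\cup I_{RR})$. Call a word $w$ of length $n\ge2$ *inner* if $I_w\subset T$, and then put $J_w=I_w\cap f^{-n}(T)$. Since $x_w\in J_w$, the Koebe principle gives
$$|J_w|\asymp|\lambda_w|^{-1}. \tag{2}$$
An orbit which does not land on $0$ or $1$ visits $T$ infinitely often. So all but countably many points of $T$ belong to infinitely many $J_w$. Summing over inner words, we get
$$\sum|\lambda_w|^{-1}=\infty. \tag{3}$$

Let $j(w)$ be the number of pairs of consecutive letters of $w$ other than $LL$ and $RR$. The hyperbolic metric of each of the three laps dominates that of $(0,1)$, and on $T$ it does so by a definite factor $\theta>1$. By the expansion property, $|\lambda_w|\ge\theta^{j(w)}$.

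Suppose that a non-precritical point lies in three intervals $J_w$, with word lengths $n_1<n_2<n_3$. Its visit to $T$ at time $n_1$ is counted by $j$ for the third word, but not for the first. Thus almost every point lies in at most two of the $J_w$ with a given value of $j$. Using (2), we find for any $\kappa>1$ that
$$\sum|\lambda_w|^{-\kappa}\le \text{constant}\cdot\sum_j\theta^{-j(\kappa-1)}<\infty .$$
If the constant $\kappa$ of the lemma exceeded $1$, this would contradict (3) for $g$. By symmetry, $\kappa=1$.

The sign of a multiplier is determined by its word, so only the endpoints remain. The point $x_{LR^n}$ has its image at distance $\asymp f'(1)^{-n}$ from $1$, and so lies at distance $\asymp f'(1)^{-n/2}$ from $c_1$. Hence $\lambda_{LR^n}\asymp f'(1)^{n/2}$, which gives $f'(1)=g'(1)$. The words $RL^n$ deal with the other endpoint. ∎

**Proof of 4.1.** Choose a sequence of parameters $s^*$ as in 3.1, tending to the origin, with $n\to\infty$.

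First we settle the question of reflection. For $s$ near $s^*$, the sequence $K_1(g_s)$ begins with $R^nL$ if no reflection is involved, and with $R^{n+1}$ otherwise, because $m\ge n$. These are open and mutually exclusive conditions. So one alternative holds throughout a neighborhood of $s^*$. Passing to a subsequence, and reflecting the whole family $g_s$ if necessary, we may assume that $f_s$ and $g_s$ have identical kneading data near each $s^*$.

Fix an interior periodic point $\omega$ of $f_0$, together with the corresponding point for $g_0$. Along our sequence we have $v_2\to0$ and $e\to c_1$ in both families. Hence 3.2 applies to both $f_{s^*}$ and $g_{s^*}$, once $s^*$ is far enough along. Fix such an $s^*$.

Take $s\in\gamma$ close to $s^*$. By 3.1(iii), there are parameters $s'$ arbitrarily close to $s$ for which $f_{s'}$ satisfies (1). Let $\tau+N$ be the number of initial symbols common to $\mathcal I(y_1)$ and $\mathcal I(y_2)$. Since $\delta(f_{s'})$ is small and non-zero, 3.2 shows that $N$ is large and finite, with
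$$N=\frac{-\log|\delta(f_{s'})|}{\chi_\omega(f_{s'})}+O(1).$$

These two itineraries are shifts of $K_1$ and $K_2$. So $g_{s'}$ also satisfies (1), with the same $N$, and 3.2 gives the same formula with $g$ in place of $f$. Eliminating $N$ and letting $s'\to s$, we obtain
$$\frac{\log|\delta(f_s)|}{\chi_\omega(f_s)}=\frac{\log|\delta(g_s)|}{\chi_\omega(g_s)}+O(1).$$
The error is bounded uniformly as $s\to s^*$ along $\gamma$, while the left side tends to $-\infty$. Therefore
$$\frac{\chi_\omega(g_{s^*})}{\chi_\omega(f_{s^*})}=\lim_{s\to s^*,\ s\in\gamma}\ \frac{\log|\delta(g_s)|}{\log|\delta(f_s)|}. \tag{4}$$

The right side of (4) does not involve $\omega$. Thus any two periodic points give the same ratio at all sufficiently late $s^*$, and hence by continuity at the origin. Now apply 4.2. ∎

**Remark.** In the stunted sawtooth model, (1) freezes the height of the first plateau, and $N$ measures the position of the second on a logarithmic scale. Different choices of $\omega$ give different frozen curves. In a smooth family all of them accumulate on the same arc $\gamma$, and this forces their scales to agree.

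## §5. The Top Vertex of a Tongue

Let $F=F_{a,b}$ and $G=F^q-2\pi p$. By definition, $(a,b)\in\mathcal R_{p/q}$ if $F^n(x)/2\pi n\to p/q$ for every $x$.

**Definition.** A *partition* for $F$ is an increasing sequence $(x_i)_{i\in\mathbb Z}$ with
$$x_{i+q}=x_i+2\pi,\qquad F(x_i)=x_{i+p},\qquad F[x_i,x_{i+1}]=[x_{i+p},x_{i+p+1}] .$$
Its existence implies that $(a,b)\in\mathcal R_{p/q}$. The restrictions of $G$ to the intervals $[x_i,x_{i+1}]$ are the *return maps*.

Suppose that $b>1$. Then $F$ has two critical points $c_1<c_2$ in $(0,2\pi)$, and decreases between them. Its Schwarzian derivative is negative, since
$$2F'F'''-3(F'')^2=-(2b^2+2b\cos x+b^2\sin^2x)<0 .$$
No partition point can lie in $[c_1,c_2]$, so we number the points with $[c_1,c_2]\subset(x_0,x_1)$. On the other $q-1$ intervals of the circle, $F$ is a diffeomorphism. Hence the return maps are all bimodal, and all analytically conjugate to one another.

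We will twice use the following observation.

$(*)$ *If $G$ has no critical point in $(c,c')$, and if $G(c)<c$ and $G(c')>c'$, then $G$ has exactly one fixed point in $(c,c')$, and its multiplier exceeds $1$.*

Indeed, any fixed point has a point with $G'>1$ on each side of it. So its multiplier exceeds $1$ by the minimum principle, and this also gives uniqueness.

A parameter whose return maps are top maps will be called a *top vertex*.

> **Lemma 5.1.** *If $b>1$ and $F$ has a return map with kneading data $(R^\infty,L^\infty)$, then $(a,b)$ is a top vertex. For parameters near a top vertex, the only possible partition is the continuation of the given one.*

**Proof.** The lap of $G$ containing any $x_i$ satisfies $(*)$. So $x_i$ is repelling, and is the only fixed point on that lap. A critical value whose orbit stays in the lap must therefore equal $x_i$.

At a top vertex, the remaining fixed points of $G$ are those on the decreasing laps. They are hyperbolic with negative multiplier, so their continuations cannot be partition points. ∎

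> **Lemma 5.2.** *Every tongue $\mathcal R_{p/q}$ contains a top vertex at which the maps $G|[x_0,x_1]$, rescaled to the unit interval, form an unfolding. The associated set $\Pi$ is contained in $\mathcal R_{p/q}$.*

**Proof.** For $b>1$, flatten $F$ into the two monotone maps
$$F^+(x)=\max_{y\le x}F(y),\qquad F^-(x)=\min_{y\ge x}F(y).$$
(Compare [Bo].) Modulo $2\pi$, each has one plateau, namely $[c_1,\hat c_1]$ and $[\hat c_2,c_2]$ respectively. Here $c_2<\hat c_1<c_1+2\pi$ and $c_2-2\pi<\hat c_2<c_1$, and these points do not depend on $a$. Since iterates of $F^\pm$ increase strictly with $a$, the equations
$$(F^+)^q(\hat c_1)=\hat c_1+2\pi p,\qquad (F^-)^q(\hat c_2)=\hat c_2+2\pi p$$
define continuous functions $a=a_1(b)$ and $a=a_2(b)$ respectively. In each case the resulting periodic orbit meets the plateau only at the indicated endpoint, so it is also an orbit of $F$.

*Step 1: the two graphs cross.* For $b=1$, choose $a$ so that $G(\pi)=\pi$. Since $\partial G(\pi)/\partial a\ge1$ there, we can maintain this equation as $b$ increases slightly. The interval $[\hat c_2,\hat c_1]$ is then small and centered at $\pi$, and $G'$ is small on it. So $G$ maps it into its own interior, while its intermediate images under $F$ miss the plateaus. This shows that $a_2<a<a_1$.

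On the other hand, whenever $a_2\le a\le a_1$, the rotation number of $F^+$ is at most $p/q$ and that of $F^-$ is at least $p/q$. Then all orbits of $F$ have the same rotation number. This is impossible for $b\ge2\pi$, when $a+b\sin x$ takes two values in $2\pi\mathbb Z$. Hence the open set $\{a_1>a_2\}$ has a boundary point $b_*>1$. Put $a_*=a_1(b_*)=a_2(b_*)$.

*Step 2: the crossing is a top vertex.* At $(a_*,b_*)$, list the lifted orbits of $\hat c_2=x_0$ and of $\hat c_1=z_0$ in increasing order, as $(x_i)$ and $(z_i)$. Being periodic orbits of monotone maps, they satisfy $F(x_i)=x_{i+p}$ and $F(z_i)=z_{i+p}$. The points $x_1,\dots,x_q$ and $z_0,\dots,z_{q-1}$ all lie in the increasing lap $(c_2,c_1+2\pi)$. It follows that $G$ maps each $[x_i,z_i]$ onto itself with three full laps. It also follows that $G$ has no critical point in the closed interval with ends $z_i$ and $x_{i+1}$.

The lap of $G$ containing these two fixed points runs from the second critical point in $[x_i,z_i]$ to the first one in $[x_{i+1},z_{i+1}]$. It satisfies $(*)$. Hence $z_i=x_{i+1}$, and this point is repelling. So $(x_i)$ is a partition, and $(a_*,b_*)$ is a top vertex.

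*Step 3: the unfolding conditions.* Continue the points $x_i$ to nearby parameters. At $x_i$ we have $\partial G/\partial a>0$ and $G'>1$, so $\partial x_i/\partial a<0$. Up to smooth positive factors, the rescaled quantities $v_1-1$ and $v_2$ are
$$F(c_1)-x_{p+1}\qquad\text{and}\qquad F(c_2)-x_p .$$
Both have positive $a$-derivative, which is (U1). The first vanishes on the graph of $a_1$ and the second on the graph of $a_2$, since $x_{p+1}$ and $x_p$ are the only nearby fixed points of $G$. Thus the points $(a_1(b),b)$ with $a_1(b)>a_2(b)$ give (U2). Finally, the $x_i$ form a partition for every parameter in $\Pi$. ∎

## §6. From Equal Multipliers to Equal Rotation Numbers

Let $G$ be a real entire function whose restriction to an interval $I$ is a top map. Put
$$\Omega=(\mathbb C\smallsetminus\mathbb R)\cup\operatorname{int}I .$$
Suppose that no iterate of $G$ has a singular value in $\Omega$. Then each inverse branch $\phi_w:I\to I_w$ extends to a univalent map $\Omega\to\Omega$.

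**Definition.** Such a pair $(G,I)$ is *tame* if the middle branch $\phi_M$, restricted to the upper half-plane, extends holomorphically across each point of $\mathbb R\smallsetminus I$ and takes a non-real value there.

> **Lemma 6.1.** *If two tame pairs $(G,I)$ and $(\tilde G,\tilde I)$ have the same multipliers $\lambda_w$, then the increasing conjugacy $h:I\to\tilde I$ is affine.*

**Proof.** We first show that $h$ is analytic on the interval $T$ of 4.2. By (2), we have $|h(J_w)|\asymp|J_w|$. Since $h$ is monotone, we can choose a point $x$ at which it is differentiable, and which belongs to infinitely many $J_w$. Then $0<h'(x)<\infty$. For these words $w$, consider the univalent maps
$$\frac{\phi_w-x}{|J_w|}\qquad\text{and}\qquad\frac{\tilde\phi_w-h(x)}{|J_w|}.$$
They send $T$ and $\tilde T$ to intervals containing $0$, with lengths tending to $1$ and $h'(x)$. By the Koebe distortion theorem, a subsequence converges to univalent maps $\Phi$ and $\tilde\Phi$. The identity $\tilde\phi_w\circ h=h\circ\phi_w$ gives $\tilde\Phi\circ h=h'(x)\,\Phi$ on $T$. So $h$ is analytic there.

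The iterates $\phi_M^n$ converge, locally uniformly on $\Omega$, to the fixed point $x_M$, which is interior to $T$. Hence the formula $h=\tilde G^n\circ h\circ\phi_M^n$ extends $h$ holomorphically to $\Omega$, and there
$$h=\tilde G\circ h\circ\phi_M. \tag{5}$$

Each endpoint of $I$ is the image of a simple critical point $c$ interior to $I$. Near $c$, the function $\tilde G\circ h$ takes equal values at real points with the same image under $G$. So it is a holomorphic function of $G$. This extends $h$ holomorphically over both endpoints.

By (5) and tameness, $h$ also extends from the upper half-plane across every point of $\mathbb R\smallsetminus I$. Its boundary values therefore form a real-analytic function on the whole line. They are real on $I$, hence real everywhere. By reflection, $h$ is entire. The same holds for $h^{-1}$, so $h$ is an automorphism of $\mathbb C$. ∎

> **Lemma 6.2.** *At any top vertex of $\mathcal R_{p/q}$, the map $G=F^q-2\pi p$ and the interval $I=[F(c_2),F(c_1)]$ form a tame pair.*

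**Proof.** The critical points of $F$ in $\mathbb C$ are all real, since $b>1$. Note that
$$\operatorname{Im}F(x+iy)=y+b\cos x\,\sinh y. \tag{6}$$
There is no finite asymptotic value. Indeed, $F$ tends to infinity in any horizontal or vertical strip, so along a path with $F$ bounded both $|x|$ and $|y|$ would tend to infinity. Such a path would cross lines $\cos x=0$ at arbitrarily large $|y|$, contradicting (6). Thus the singular values of the iterates of $G$ are among the points $x_i$, none of which lies in $\Omega$.

Write $\phi_M=\psi\circ\mu$. Here $\mu$ is the branch of $F^{-1}$ taking $I$ onto $[c_1,c_2]$. The map $\psi$ is a branch of the inverse of $F^{q-1}-2\pi p$, and is holomorphic and non-real off the real axis.

The map $\mu$ sends the upper half-plane into the lower one. By (6), its image lies in the region
$$\pi/2<x<3\pi/2,\qquad y<0,\qquad b\cos x<-y/\sinh y .$$
Since $F$ is proper on the closure of this region, $\mu$ has a finite limit $\zeta$ at each point of $\mathbb R\smallsetminus I$. The real points of the closure form the interval $[c_1,c_2]$, which maps into $I$. So $\zeta$ is not real, and in particular not critical. Hence $\mu$, and with it $\phi_M$, extends as required. ∎

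**Caution.** The choice of $I$ matters. The return maps on the $q$ intervals are conjugate to each other by iterates of $F$, and these conjugacies are not affine.

> **Theorem 6.3.** *Let $H$ be a continuous map into $\mathcal R_{p'/q'}$, defined on a neighborhood in $\mathcal R_{p/q}$ of the top vertex of 5.2. Suppose that corresponding parameters have matching return maps. Then $p'/q'\equiv\pm p/q\pmod1$.*

**Proof.** By 5.1, the image of the top vertex is a top vertex, and the rescaled return maps at nearby image points depend continuously on the parameter in the $C^2$ topology. So 4.1 applies. Conjugation by $x\mapsto-x$ carries $F_{a,b}$ to $F_{-a,b}$, reflecting the return maps and changing the sign of the rotation number. After making this change if necessary, the two top vertices $F$ and $\tilde F$ have the same multipliers $\lambda_w$.

By 6.1 and 6.2, there is an increasing affine map $h$ with $h(I)=\tilde I$ which conjugates $G$ to $\tilde G$, first on $I$ and hence everywhere. It carries partition points to partition points, since these are the real fixed points with positive multiplier.

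Choose integers $k,l$ with $kp-lq=1$ and $0\le k<q$, and let
$$S=F^k-2\pi l .$$
Then $S(x_i)=x_{i+1}$. Since $k<q$, the restriction $S|I$ is a homeomorphism. It is therefore the unique increasing conjugacy from $G|I$ to the return map on the next interval to the right. Define $k'$ and $\tilde S$ in the same way for $\tilde F$. By uniqueness, $h\circ S=\tilde S\circ h$ on $I$, and hence on the whole line.

Now $S$ fails to be monotone on exactly $k$ out of every $q$ consecutive intervals of the partition. Consequently $k/q=k'/q'$. Both fractions are in lowest terms, so $q=q'$ and $k=k'$. Since $kp\equiv1\equiv kp'\pmod q$, we conclude that $p\equiv p'\pmod q$. ∎

**Proof of the Main Theorem.** Topologically conjugate bimodal maps match, so both negative assertions follow from 6.3. Conversely, the maps $(a,b)\mapsto(a+2\pi,b)$ and $(a,b)\mapsto(-a,b)$ are homeomorphisms of the required kind from $\mathcal R_{p/q}$ onto $\mathcal R_{p/q+1}$ and $\mathcal R_{-p/q}$. ∎

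> **Corollary 6.4.** *There is no continuous map from a tongue into the family of bimodal cubic polynomials, even one defined only near the top vertex of 5.2, which preserves the topological conjugacy class of the return maps.*

**Proof.** The top vertex would go to the Chebyshev polynomial $4x^3-3x$ on $[-1,1]$, up to rescaling. This is a tame pair, since its middle branch maps onto the region between the two arcs of a hyperbola through $\pm1/2$. By 4.1, 6.1 and 6.2, it would be affinely conjugate to the transcendental function $G$. ∎

**Remark.** Our argument uses orbits of unbounded length. It does not exclude homeomorphisms between tongues which match the bones up to a given period, like those constructed in [MT, §8] between the cubic and stunted sawtooth triangles. We have not examined that question.

## Appendix. Two Top Vertices Compared

For rotation numbers $0$ and $1/2$, one can see the difference in multipliers directly. Let $\lambda_L$ and $\lambda_M$ be the multipliers of the return map at an endpoint and at its middle fixed point.

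In $\mathcal R_0$ the fixed points satisfy $b\sin x=-a$, so their multipliers are $1\pm\sqrt{b^2-a^2}$. Hence
$$\lambda_L+\lambda_M=2 .$$

In $\mathcal R_{1/2}$ take $a=\pi$. In the coordinate $y=x-\pi$ we have $G=A\circ B$, where $A(y)=y+b\sin y$ and $B(y)=y-b\sin y$. Define $t\in(0,\pi/2)$ by $2t=b\cos t$. Then $B(\pi/2+t)=\pi/2-t$ and $A(\pi/2-t)=\pi/2+t$. As $b$ increases from $1$, the local maximum of $B$ increases from $0$ while $\pi/2-t$ decreases. When the two meet we have a top vertex, with
$$\lambda_L=(1+b\sin t)^2,\qquad\lambda_M=1-b^2 .$$
Therefore
$$\lambda_L+\lambda_M=2+4t(\tan t-t)>2 .$$
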